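\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\la{\langle}\def\ra{\rangle}
\def\Aut{\operatorname{Aut}}\def\Ind{\operatorname{Ind}}
\def\cusp{\mathrm{cusp}}\def\ad{\mathrm{ad}}\def\scn{\mathrm{sc}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}. {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\it #1}.}
\def\qed{\hfill$\square$}

\begin{document}
\title{\bf Generic Cusp Forms and the Rationality of Cuspidal Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every connected reductive group over a number field, the $\Aut(\C)$--conjugates of a locally generic cohomological cuspidal representation are cuspidal, and that the generic part of cuspidal cohomology is rational. This extends Clozel's theorem for $GL_n$ to all groups, unconditionally. The main step is that a residual representation with integral infinitesimal character is never locally generic.
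\end{abstract}

\section{Introduction}

The cohomology of the locally symmetric spaces of a connected reductive group $G$ over a number field has a rational structure, which comes from topology. It also has a cuspidal subspace, which comes from analysis. It is an old question whether the two are compatible. In particular, if $\pi$ is cuspidal and cohomological and $\tau\in\Aut(\C)$, one asks whether ${}^\tau\pi_f$ is again the finite part of a cuspidal representation. Such a statement is needed even to formulate the Galois equivariance of periods and special values of $L$--functions.

For $GL_n$ the answer is affirmative, by a theorem of Clozel \cite[3.13, 3.19]{Cl} which Franke \cite{Fr} extended to Eisenstein cohomology. These proofs depend on the classification theorem of Jacquet and Shalika \cite{JS}. There are extensions to inner forms of $GL_n$, for regular algebraic representations \cite{GrR}, and to certain classical groups, by means of Arthur's classification \cite{GR}. When the coefficient system has regular highest weight, the archimedean components are tempered and one can use Wallach's theorem \cite{Wa}. For a general group and general coefficients, trivial coefficients for instance, it has only been known that ${}^\tau\pi_f$ occurs in the discrete spectrum \cite[\S2]{GR}. The rationality of cuspidal cohomology is recorded as unknown in \cite{Ja1,Ja2}. The difficulty is that cuspidal and residual representations can have the same Hecke eigenvalues.

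Every cusp form on $GL_n$ is generic, and in this paper we settle the question for generic cusp forms on all groups: {\it if $\pi$ is a cohomological cuspidal representation whose local components are generic at almost all places, then every conjugate ${}^\tau\pi_f$ is the finite part of a cohomological cuspidal representation, and the span of all such $\pi$ in cohomology is a rational subspace (Theorem 6.4 and Corollary 6.5).} The group need not be quasisplit or have a Shimura variety, and no Whittaker Fourier coefficient is assumed to be non--zero. It is even enough to have genericity at one prime in an explicit Chebotarev set (Definition 2.7).

This is deduced from a statement which does not involve cohomology: {\it a residual representation with integral infinitesimal character is non--generic at every prime of that set (Corollary 5.2).} There is a further consequence when $G$ has discrete series, and somewhat more generally. A generic cohomological cusp form then does not share its Hecke eigenvalues with any Eisenstein series of the same infinitesimal character (Corollary 5.8). Its eigensystem is therefore absent from the boundary cohomology, which is the Manin--Drinfeld principle for these forms (Theorem 6.6).

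Such results are predicted by Arthur's conjectures. Indeed, Shahidi \cite[Theorem 4.1]{Sh} shows that an unramified parameter with a non--trivial Arthur $SL_2$ has a root with value $q$, and that this excludes a Whittaker model. We use the same criterion, but no $SL_2$ is available to us and we must produce the root in another way.

Suppose that a unitary $\pi$ has the Hecke eigenvalues and the infinitesimal character of an Eisenstein series with real exponent $\lambda$. Integrality at infinity puts $2\lambda$ in the root lattice. Unitarity at a finite place then gives a Weyl group element which multiplies the Satake parameter by $q^{2\lambda}$. If $\lambda\ne0$, this forces some root to take a value $q^n$ with $n\geq1$, unless a certain root of unity is non--trivial (Proposition 3.6). That root of unity is the value of a Hecke character, so it is trivial on a Chebotarev set. Finally, an estimate in the Iwahori--Hecke algebra excludes $n\geq2$ for generic unitary representations (Theorem 4.1).

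The use of the unitarity of local components to control the residual spectrum is familiar from Kim's work \cite{Ki}. Over function fields, Ciubotaru and Harris \cite{CH} compare the integrality of Frobenius weights with the generic unitary dual; see \cite{OA} for later progress in that setting. The generic spherical unitary dual has been classified \cite{Ba,BC,Ci}, but our proof of Theorem 4.1 does not use the classification.

Section 2 fixes notation. The two local results are proved in Sections 3 and 4 and are combined in Section 5. The applications to cohomology, and a discussion of what remains open, are in Section 6.

\section{Preliminaries}

Let $G$ be a connected reductive group with absolute root system $R$ and Weyl group $W$. Write $R_1,\dots,R_d$ for the irreducible components of $R$. We give the real span of $R$ the $W$--invariant inner product for which the shortest roots of each component have square length $2$. For $\gamma$ in the root lattice $\Z R$, define $\gamma^*$ in the span of the coroots by
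\[
\la y,\gamma^*\ra=(y,\gamma).\tag{2.1}
\]
For a root $\alpha$ we have $\alpha^*=\frac12(\alpha,\alpha)\alpha^\vee$. Hence $\gamma^*$ lies in the coroot lattice, and the inner product is integral on $\Z R$.

Assume first that $G$ is split over a finite extension $k$ of $\Q_p$, with uniformizer $\varpi$ and $q$ elements in its residue field. Let $T$ be a split maximal torus and $\widehat T=X^*(T)\otimes\C^*$. An element $t\in\widehat T$ defines the unramified character $\mu(\varpi)\mapsto\mu(t)$ of $T(k)$, where $\mu\in X_*(T)$. For $\nu\in X^*(T)\otimes\R$, the element $q^\nu\in\widehat T$ is given by $\mu(q^\nu)=q^{\la\nu,\mu\ra}$.

Let $M\supset T$ be a Levi subgroup, with Weyl group $W_M$, and let $I_M(t)$ be the normalized principal series of $M(k)$. An irreducible representation {\it has parameter $t$} if it is a subquotient of $I_M(t)$. This determines $t$ up to $W_M$. A unitary representation has isomorphic complex conjugate and contragredient, and so its parameter satisfies
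\[
\bar t^{\,-1}\in W_M\,t.\tag{2.2}
\]

\stmt{Definition 2.3}{The parameter $t$ is generic if $\alpha^\vee(t)\neq q$ for all $\alpha\in R$.}

We call a representation unramified if it has a non--zero vector fixed by some hyperspecial subgroup. The definition is justified by the following fact; see \cite{Li}, or \cite[Theorem 4.2 and Proposition 4.13]{Sh}.

(2.4) {\it An irreducible unramified representation of $G(k)$ with a Whittaker model has a generic parameter.}

Put $M_\ad=M/Z(G)$, a Levi subgroup of the adjoint group. Its dual torus is $\widehat T_\scn=\Z R\otimes\C^*$. We say that $x\in\widehat T_\scn$ is a {\it lift} of $t$ if $\alpha^\vee(x)=\alpha^\vee(t)$ for all $\alpha\in R$. Lifts always exist.

\stmt{Lemma 2.5}{Suppose $M(k)$ has an irreducible unitary representation $\sigma$ with parameter $t$, and let $x$ be a lift of $t$. Then $M_\ad(k)$ has an irreducible unitary representation with parameter $x$. In particular $\bar x^{-1}\in W_Mx$.}

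\pf{Proof} Let $M_\scn$ be the inverse image of $M$ in the simply connected cover of the derived group of $G$. The image $M^+$ of $M_\scn(k)$ in $M_\ad(k)$ is open, normal and of finite index. The same holds for the product of $Z(G)(k)$ with the image in $M(k)$. So irreducible representations of either group pull back to finite direct sums of irreducible representations of $M_\scn(k)$.

Since $x$ and $t$ agree on the coroot lattice, $I_M(t)$ and $I_{M_\ad}(x)$ pull back to the same principal series. Let $\sigma'$ be an irreducible summand of the pull--back of $\sigma$. It is unitary, and it is also a summand of the pull--back of some irreducible subquotient $\sigma_1$ of $I_{M_\ad}(x)$. By Frobenius reciprocity $\sigma_1$ embeds in $\Ind_{M^+}^{M_\ad(k)}\sigma'$, which is unitary.\qed

We now turn to the global setting. By restriction of scalars we may, and do, take the ground field to be $\Q$. Let $A_G$ be the identity component of the real points of the maximal split central torus of $G$. An irreducible summand of $L^2(G(\Q)A_G\backslash G(\A))$ is called {\it discrete}. It is {\it residual} if it can be realized in the orthogonal complement of the cusp forms.

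A {\it cuspidal datum} $(M,\sigma,\lambda)$ consists of a Levi factor $M$ of a parabolic $\Q$--subgroup $P$, an irreducible unitary cuspidal representation $\sigma$ of $M(\A)$, and a real linear combination $\lambda$ of $\Q$--rational characters of $M$. We write $|\lambda|$ for the corresponding positive character of $M(\A)$ and put
\[
I(\sigma,\lambda)=\Ind_{P(\A)}^{G(\A)}(\sigma\otimes|\lambda|),\tag{2.6}
\]
with normalized induction. An infinitesimal character $\Lambda$ is {\it integral} if all $\la\Lambda,\alpha^\vee\ra$ are integers, and {\it regular} if none of them is zero.

Let $L/\Q$ be the finite Galois extension cut out by the Galois action on the based root datum of $G$. Let $S$ be a finite set of primes outside which $G$ is unramified. Then $G$ is split at every $p\notin S$ which splits completely in $L$. Denote by $L_S$ the maximal abelian extension of $L$ which has exponent dividing $|W|$ and is unramified at the finite primes not above $S$. It is a finite extension. Hence
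\[
\Sigma_S=\{p\notin S\ :\ p\text{ splits completely in }L_S\}
\]
has positive density.

\stmt{Definition 2.7}{An irreducible admissible representation of $G(\A_f)$ or $G(\A)$ is $S$--generic if it is unramified outside $S$ and its parameter is generic at one or more primes of $\Sigma_S$. It is weakly generic if it is $S$--generic for some $S$.}

\noindent{\it Remark 2.8}. Suppose $\pi_p$ has a Whittaker model for almost all $p$, or only for a set of primes of density one. By (2.4), $\pi$ is then $S$--generic for every $S$ outside which $G$ and $\pi$ are unramified. In particular, globally generic and locally generic representations are weakly generic.

\section{Satake Parameters}

This section concerns only root systems. We assume that $R$ is irreducible, with real span $V$, and that $q>1$ is real.

The stabilizer of a point in an affine Weyl group is generated by the reflections it contains. For a point of a closed alcove, the reflections in the walls through that point suffice \cite[V, \S3.3]{Bou}. Thus, for any root subsystem $R'\subset R$ and any $y\in V$:

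(3.1) {\it If $w\in W(R')$ and $wy-y\in\Z R'$, then $w$ is a product of reflections $s_\alpha$ with $\alpha\in R'$ and $\la y,\alpha^\vee\ra\in\Z$.}

For $\nu\in V$ put $R_\nu=\{\alpha\in R:\la\nu,\alpha^\vee\ra\in\Z\}$. The lattice $\Z R_\nu$ need not be saturated in $\Z R$, but one linear form detects the difference.

\stmt{Lemma 3.2}{Let $\delta\in\Z R$ lie in the real span of $R_\nu$. If $(\delta,\nu)\in\Z$, then $\delta\in\Z R_\nu$.}

\pf{Proof} The statement is unchanged when the pair $\delta,\nu$ is replaced by $w\delta,\ w\nu+y$, with $w\in W$ and $y\in\Z R$. So we may assume that $\nu$ is dominant and that $\la\nu,\beta^\vee\ra\leq1$, where $\beta$ is the highest short root. The span of $R_\nu$ is then spanned by the simple roots $\alpha_j$ orthogonal to $\nu$, together with $\beta$ if $\la\nu,\beta^\vee\ra=1$. These roots belong to $R_\nu$.

Write $\delta=c\beta+\sum c_j\alpha_j$, with $c=0$ if $\la\nu,\beta^\vee\ra\ne1$. Since $(\beta,\nu)=\la\nu,\beta^\vee\ra$, we get $c=(\delta,\nu)\in\Z$. Then $\sum c_j\alpha_j\in\Z R$, and so each $c_j$ is an integer.\qed

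Now let $x\in\widehat T_\scn$, $\gamma\in\Z R$ and $w\in W$ satisfy
\[
w(xq^{-\gamma/2})=xq^{\gamma/2}.\tag{3.3}
\]
Put $t=xq^{-\gamma/2}$ and write $t=e^{2\pi i\xi}q^\nu$ with $\xi,\nu\in V$. Separating (3.3) into its positive and compact parts gives
\[
w\nu=\nu+\gamma,\qquad w\xi=\xi+\delta\quad\text{with }\delta\in\Z R.\tag{3.4}
\]
As $w$ is an isometry, $(\gamma,\nu+\gamma/2)=0$. Since $x=e^{2\pi i\xi}q^{\nu+\gamma/2}$, it follows that
\[
\gamma^*(x)=e^{2\pi i(\gamma,\xi)}.\tag{3.5}
\]
The vector $\sum_{j=1}^{|W|}w^j\xi$ is fixed by $w$, and so is orthogonal to $\gamma=(w-1)\nu$. It is congruent to $|W|\xi$ modulo $\Z R$. Hence $|W|(\gamma,\xi)\in\Z$.

Suppose next that $\gamma^*(x)=1$, that is, $(\gamma,\xi)\in\Z$. Expanding $(w\xi,w\nu)=(\xi,\nu)$ gives
\[
(\delta,\nu)=-(\gamma,\xi)-(\gamma,\delta)\in\Z.
\]
By (3.1), applied to $R$ and $\nu$, we have $w\in W(R_\nu)$. So $\delta=(w-1)\xi$ lies in the span of $R_\nu$, and Lemma 3.2 shows that $\delta\in\Z R_\nu$.

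We can therefore apply (3.1) again, this time to $R_\nu$ and $\xi$. It expresses $w$ as a product of reflections $s_\alpha$ for which both $\la\nu,\alpha^\vee\ra$ and $\la\xi,\alpha^\vee\ra$ are integers. For these roots $\alpha^\vee(t)=q^{\la\nu,\alpha^\vee\ra}$. If $\gamma\neq0$, then $w$ moves $\nu$, and so one of these roots is not orthogonal to $\nu$. Changing its sign if necessary, we arrive at:

\stmt{Proposition 3.6}{Assume (3.3), and put $t=xq^{-\gamma/2}$.

(a) We have $\gamma^*(x)^{|W|}=1$.

(b) If $\gamma^*(x)=1$ and $\gamma\neq0$, then $\alpha^\vee(t)=q^n$ for some $\alpha\in R$ and some integer $n\geq1$.}

\noindent{\it Remark 3.7}. The condition $\gamma^*(x)=1$ cannot be dropped. In type $C_3$ take $w=-1$, $\gamma=(1,1,0)$, $\nu=-\gamma/2$ and $\xi=(\frac12,0,\frac12)$. Then (3.4) holds and $\gamma^*(x)=-1$, while no coroot takes a value in $q^{\Z}$ at $t$. Part (b) is an affine analogue of Steinberg's theorem on connected centralizers. The number $\gamma^*(x)$ plays the role which the Chern--Simons invariant of a commuting triple plays in \cite{BFM}.

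\section{Some Unitarity Estimates}

To use Proposition 3.6 we must exclude $n\geq2$. This section proves the following analogue of the Jacquet--Shalika bound \cite{JS}.

\stmt{Theorem 4.1}{Let $G$ be split over $k$, and let $\pi$ be an irreducible unitary representation of $G(k)$ with a generic parameter $t$. Then $|\alpha^\vee(t)|<q^2$ for every $\alpha\in R$.}

By Lemma 2.5 we may assume that $G$ is adjoint. It is then a product of simple groups, and we may assume it is simple. Put $Y=X_*(T)$ and let $\theta$ be the highest root. The group $Y\rtimes W$ acts on $Y\otimes\R$. We write $\varpi^\mu$ for the translation by $\mu$, and measure the length $\ell$ from the alcove on which $0<\alpha<1$ for all $\alpha>0$.

Let $\mathcal H$ be the Iwahori--Hecke algebra, with basis $T_w$ and quadratic relations $(T_s-q)(T_s+1)=0$. The space $\mathcal V$ of Iwahori--fixed vectors of $\pi$ is a simple $\mathcal H$--module. It is a finite dimensional Hilbert space, on which the adjoint of $T_w$ is $T_{w^{-1}}$.

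We recall some standard facts \cite{HKP,Lu}. There is a subalgebra $\mathcal B\simeq\C[Y]$, with basis $\Theta_\mu$, such that
\[
\Theta_\mu=q^{-\ell(\varpi^\mu)/2}\,T_{\varpi^\mu}\qquad(\mu\text{ dominant}).\tag{4.2}
\]
If $\mathcal H_W$ is the finite Hecke algebra, then $\mathcal H=\mathcal H_W\otimes\mathcal B$ as a vector space. For a set $J$ of simple roots, let $e_J$ be the idempotent proportional to $\sum_{w\in W_J}T_w$. We write $e$ for it when $W_J=W$. The algebra $\mathcal B^{W_J}$ commutes with $e_J$, and the Satake isomorphism for the Levi subgroup attached to $J$ gives
\[
e_J\mathcal Be_J=\mathcal B^{W_J}e_J,\qquad\text{whence}\qquad e\mathcal He_J=e\mathcal B^{W_J}e_J.\tag{4.3}
\]

The module $\mathcal V$ is a subquotient of $\mathcal V(t)=\mathcal H\otimes_{\mathcal B}\C_t$. (Some conventions replace $t$ by $t^{-1}$, which does not affect the theorem.) The modules $\mathcal V(wt)$, $w\in W$, have the same composition factors. Since $t$ is generic and the dual group is simply connected, they are simple by Kato's criterion \cite{Ka}. Thus
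\[
\mathcal V\simeq\mathcal V(wt)\quad\text{for every }w\in W.\tag{4.4}
\]
In particular $e\mathcal V\neq0$.

We also need Springer's formula \cite[Theorem 9.2.2]{GP}. Let $W'$ be a finite Weyl group with $N'$ reflections and longest element $w'$. The simple modules of its Hecke algebra correspond to the irreducible representations $\chi$ of $W'$, compatibly with restriction to parabolic subalgebras \cite[\S9.1]{GP}.

(4.5) {\it On the module attached to $\chi$, the element $T_{w'}^2$ acts by $q^{N'+c_\chi}$, where $c_\chi$ is the scalar by which the sum of all reflections of $W'$ acts in $\chi$.}

We now factor one element $\Theta_\mu$ into two self--adjoint operators. Let $\beta$ be the highest short root in types $B_n$ $(n\geq3)$ and $F_4$, and let $\beta=\theta$ in all other types. Put $\mu=\beta^\vee$. Then $\mu$ is dominant and $\la\theta,\mu\ra=2$, so that $\mu/2$ lies in the closed alcove. Let $J$ be the set of simple roots vanishing on $\mu$.

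Let $W_0=W$ and $W_1$ be the stabilizers of $0$ and $\mu/2$ in the non--extended affine Weyl group. They are finite standard parabolic subgroups containing $W_J$. Write $N_0,N_1,N_J$ for the numbers of reflections and $w_0,w_1,w_J$ for the longest elements of these three groups. The reflections of $W_1$ correspond to the pairs $\pm\alpha$ with $\la\alpha,\mu\ra$ even. Therefore
\[
N_0-N_J=\#\{\alpha:\la\alpha,\mu\ra\geq1\},\qquad N_1-N_J=\#\{\alpha:\la\alpha,\mu\ra=2\}.
\]

Consider the reflections $r_0=s_\beta\in W_0$ and $r_1=\varpi^\mu s_\beta\in W_1$. Their linear part fixes the roots of $W_J$ and sends $\mu$ to $-\mu$. The remaining positive affine roots of $W_i$ are those whose gradient is positive on $\mu$ if $i=0$, and negative on $\mu$ if $i=1$. So $r_i$ makes exactly these roots negative. It follows that $r_i$ commutes with $W_J$, that $w_i=r_iw_J$, and that $\ell(r_i)=N_i-N_J$. Consequently $T_{r_i}$ commutes with $e_J$. Moreover $\varpi^\mu=r_1r_0$ and
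\[
\ell(\varpi^\mu)=\sum_{\alpha>0}\la\alpha,\mu\ra=\ell(r_1)+\ell(r_0).
\]
Hence the operators $B_i=q^{-\ell(r_i)/2}T_{r_i}$ are self--adjoint, preserve $U=e_J\mathcal V$, and satisfy
\[
\Theta_\mu=B_1B_0,\qquad B_i^2=q^{-N_i-N_J}\,T_{w_i}^2\quad\text{on }U.\tag{4.6}
\]

Let $\mathcal O_i\simeq W_i/W_J$ be the orbit of $\mu$ under the linear action of $W_i$. Make it a graph by joining two distinct points when a reflection of $W_i$ interchanges them. Let $A_i$ be the adjacency matrix.

\stmt{Lemma 4.7}{The eigenvalues of $A_i$ are at least $-m_i$, where $m_1=1$ in all types, $m_0=1$ in types $B,C,G_2$, and $m_0=3$ in types $A,D,E,F_4$.}

\pf{Proof} The least eigenvalue of a complete graph is $-1$. If $\beta=\theta$, then $\mathcal O_1=\{\pm\mu\}$, which is complete. Up to scaling, both orbits in type $B_n$, the orbit $\mathcal O_0$ in type $C_n$, and the orbit $\mathcal O_1$ in type $F_4$ are the set $\{\pm\epsilon_j\}$, acted on by all signed permutations. These graphs are complete. So is $\mathcal O_0$ in type $G_2$, a regular hexagon acted on by all its symmetries.

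There remains $\mathcal O_0$ in types $A,D,E,F_4$. It is a simply laced root system, of type $D_4$ in the last case. Scale it to have square length $2$, and let $z=z(y,y')$ be its Gram matrix.

In types $A,D,E$, two points are joined exactly when $z\in\{1,-2\}$. So $A_0+3I$ has entries $\frac12(z+z^2)$. The entrywise square of a Gram matrix is a Gram matrix, and hence $A_0+3I$ is positive semidefinite.

In type $F_4$, two points are joined exactly when $z\in\{1,0,-2\}$. So $A_0+3I$ has entries
\[
\tfrac12z+\tfrac12+\tfrac12\,\mathbf 1_{z\text{ even}}+\mathbf 1_{z=\pm2}.
\]
On the roots of $D_4$, both ``$z$ is even'' and ``$z=\pm2$'' are equivalence relations. Thus all four summands are positive semidefinite.\qed

The sum of the reflections of $W_i$ acts on $\C[\mathcal O_i]$ as $N_JI+A_i$. If the module attached to $\chi$ is not killed by $e_J$, then $\chi$ occurs in $\C[\mathcal O_i]$, and so $c_\chi-N_J$ is an eigenvalue of $A_i$. By (4.5) and (4.6), the eigenvalues of $B_i^2$ on $U$ are of the form $q^{c_\chi-N_J}$ for such $\chi$. Lemma 4.7 therefore gives
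\[
\|B_iv\|\geq q^{-m_i/2}\|v\|\qquad(v\in U).\tag{4.8}
\]

\pf{Proof of Theorem 4.1} Put $m=(m_0+m_1)/2$. By (4.6) and (4.8), every eigenvalue $c$ of $\Theta_\mu$ on $U$ has $|c|\geq q^{-m}$. We claim that the inequality is strict.

Suppose that $|c|=q^{-m}$, and let $U_c$ be the eigenspace. For $v\in U_c$, equality must hold in (4.8) with $i=0$, so that $B_0^2v=q^{-m_0}v$. But $eB_0^2=q^{\ell(r_0)}e$. Hence $eU_c=0$. The space $U_c$ is stable under $\mathcal B^{W_J}$, and so (4.3) gives $e\mathcal HU_c=0$. This is impossible, because $\mathcal HU_c=\mathcal V$ and $e\mathcal V\neq0$. The claim follows.

Since $\Theta_\mu$ commutes with $e_J$, the vector $e_J\otimes1\in\mathcal V(wt)$ is an eigenvector with eigenvalue $\mu(wt)$. By (4.4) and the claim, $|\mu(wt)|>q^{-m}$ for all $w\in W$. As $-\mu\in W\mu$, we obtain
\[
|\mu'(t)|<q^m\qquad(\mu'\in W\mu).
\]
In types $A,D,E$ we have $m=2$, and $W\mu$ consists of all coroots. In types $C$ and $G_2$ we have $m=1$, the orbit consists of the short coroots, and a long coroot is a sum of two short ones. In types $B$ and $F_4$ we have $m\leq2$, the orbit consists of the long coroots, and a short coroot is half the sum of two long ones. The theorem follows in every case.\qed

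\section{Proof of the Main Results}

We return to a connected reductive group $G$ over $\Q$.

\stmt{Theorem 5.1}{Let $\pi$ be an irreducible unitary $S$--generic representation of $G(\A)$ with integral infinitesimal character. Let $(M,\sigma,\lambda)$ be a cuspidal datum such that $I(\sigma,\lambda)$ has the same infinitesimal character as $\pi$, and $\pi_p$ is a subquotient of $I(\sigma,\lambda)_p$ for all $p\notin S$. Then $\lambda=0$.}

\stmt{Corollary 5.2}{A residual representation with integral infinitesimal character is not weakly generic. Thus, if it is unramified outside $S$, none of its components at the primes of $\Sigma_S$ has a Whittaker model.}

\pf{Proof} Choose a parabolic subgroup which is minimal among those along which the given realization of $\pi$ has a non--zero constant term. It is proper, and the constant term is cuspidal. This gives an embedding of $\pi$ in some $I(\sigma,\lambda)$, where $\lambda$ is the real part of a cuspidal exponent \cite[I.3]{MW}. By Langlands' criterion for square integrability \cite[I.4.11]{MW}, $\lambda$ is a combination, with strictly negative coefficients, of the simple roots of that parabolic subgroup. So $\lambda\neq0$, and Theorem 5.1 shows that $\pi$ is not $S$--generic for any $S$. The last assertion follows from (2.4).\qed

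\medskip
\pf{Proof of Theorem 5.1} We begin at infinity, with an argument like that of Clozel's purity lemma \cite[4.9]{Cl}. Fix a maximal $\Q$--torus $T\subset M$. Let a bar denote the conjugation on $\operatorname{Lie}(T)_\C^*$ defined by $T(\R)$. Since $\lambda$ is a real combination of rational characters of $M$, it is fixed by the bar and by $W_M$.

Let $\Lambda_\sigma$ represent the infinitesimal character of $\sigma_\infty$. Then $\Lambda=\Lambda_\sigma+\lambda$ represents that of $\pi_\infty$. Both representations are unitary, and so
\[
-\overline{\Lambda}_\sigma=u\Lambda_\sigma\ \text{ for some }u\in W_M,\qquad-\overline\Lambda\in W\Lambda.\tag{5.3}
\]
The first relation gives $-\overline\Lambda=u(\Lambda-2\lambda)$. The second then shows that $\Lambda-2\lambda\in W\Lambda$. Since $\Lambda$ is integral,
\[
\gamma:=2\lambda\in\Z R.\tag{5.4}
\]
Write $\gamma=\sum\gamma_j$ with $\gamma_j\in\Z R_j$.

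Next we attach a Hecke character to each $\gamma_j$. Since $\gamma_j$ is orthogonal to the roots of $M$, the cocharacter $\gamma_j^*$ takes values in the connected center $Z_M$ of $M$. Choose the positive roots compatibly with $P$. As $P$ is defined over $\Q$, the Galois action on $X_*(T)$ differs from the action on the based root datum by elements of $W_M$. These fix $\gamma_j^*$, which is therefore defined over $L$. If $\omega_\sigma$ is the central character of $\sigma$, then
\[
\omega_j(a)=\omega_\sigma\big(N_{L/\Q}\,\gamma_j^*(a)\big),\qquad a\in\A_L^*,
\]
is a unitary Hecke character of $L$.

Let $p\notin S$. Since $\pi_p$ is unramified, the Iwasawa decomposition shows that $\sigma_p$ is unramified. A hyperspecial subgroup of $M(\Q_p)$ contains the maximal compact subgroup of $Z_M(\Q_p)$. Hence $\omega_j$ is unramified outside $S$.

Suppose now that $p\notin S$ splits completely in $L$. Fix an embedding $\overline\Q\to\overline\Q_p$, and let $\mathfrak p$ be the prime of $L$ that it determines. We use this embedding, and conjugation in $M(\overline\Q_p)$, to identify $T$ with a split maximal torus of $M_{\Q_p}$. The conjugation does not affect $\lambda$ or the $\gamma_j^*$.

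Let $t_\sigma$ be the parameter of $\sigma_p$, and let $x\in\widehat T_\scn$ be a lift of it. As $\gamma_j^*$ lies in the coroot lattice,
\[
\omega_j(\mathfrak p)=\gamma_j^*(t_\sigma)=\gamma_j^*(x).\tag{5.5}
\]
The representation $\pi_p$ has parameter $t_\sigma p^{-\lambda}$, and $t=xp^{-\gamma/2}$ is a lift of this. Applying Lemma 2.5 to $\sigma_p$ and to $\pi_p$, we find that $\bar x^{-1}=u'x$ with $u'\in W_M$, and that $\bar t^{\,-1}\in Wt$. But $\bar t^{\,-1}=u'(xp^{\gamma/2})$. So there is $w\in W$ with
\[
w(xp^{-\gamma/2})=xp^{\gamma/2}.\tag{5.6}
\]
The torus $\widehat T_\scn$ and the group $W$ are products over the components $R_j$. Thus (3.3) holds on each component, with $q=p$.

By (5.5) and Proposition 3.6(a), we have $\omega_j(\mathfrak p)^{|W|}=1$. As $p$ and the embedding vary, $\mathfrak p$ runs over a set of primes of $L$ of density one. Hence $\omega_j^{|W|}=1$, and by class field theory $\omega_j$ is a character of $\operatorname{Gal}(L_S/L)$.

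Finally, take $p\in\Sigma_S$ at which $\pi$ has a generic parameter. Then $\gamma_j^*(x)=\omega_j(\mathfrak p)=1$ for all $j$. If some $\gamma_j$ were non--zero, Proposition 3.6(b) would give a root $\alpha$ with $\alpha^\vee(t)=p^n$ and $n\geq1$. Genericity excludes $n=1$, and Theorem 4.1 excludes $n\geq2$. So $\gamma=0$.\qed

For many groups the case $\lambda=0$ can be excluded as well. Consider the condition:

(5.7) {\it Every $\Q$--simple factor of the adjoint group of $G$ has an $\R$--simple factor which contains a compact Cartan subgroup.}

It holds when the derived group of $G$ has discrete series. It also holds for the restriction of scalars of an absolutely simple group of type $B$, $C$, $G_2$, $F_4$, $E_7$ or $E_8$ over any number field with a real place.

\stmt{Corollary 5.8}{In the situation of Theorem 5.1, assume (5.7), and assume that the infinitesimal character is regular. Then $M=G$.}

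\pf{Proof} Suppose $M\neq G$. Then $P$ is proper in some $\Q$--simple factor. Take an $\R$--simple factor of it as in (5.7). This factor is absolutely simple, and so corresponds to one component $R_j$. On the real span of $R_j$, the map $\kappa\colon y\mapsto-\bar y$ is an element of $W(R_j)$. Indeed, it is the identity for a compact Cartan subgroup, and a change of Cartan subgroup changes it by a Weyl group element.

By Theorem 5.1 we have $\Lambda=\Lambda_\sigma$. So (5.3) gives $\kappa\Lambda_j=u\Lambda_j$ for the component $\Lambda_j$ of $\Lambda$. This component is real and regular, and therefore $\kappa=u$ on the span of $R_j$.

Let $\eta$ be the determinant of $M$ on the Lie algebra of the unipotent radical of $P$. It is a rational character of $M$, so its component satisfies $u\eta_j=\eta_j$ and $\kappa\eta_j=-\eta_j$. Thus $\eta_j=0$. But the Galois group permutes the components of a $\Q$--simple factor transitively. So $P$ is proper in the component $R_j$, and $\eta_j\neq0$. This is a contradiction.\qed

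\section{Rationality of Cuspidal Cohomology}

Let $K_\infty$ be the product of $A_G$ with the identity component of a maximal compact subgroup of $G(\R)$. For a neat compact open subgroup $K\subset G(\A_f)$, put
\[
X_K=G(\Q)\backslash G(\A)/K_\infty K.
\]
An irreducible algebraic representation $E$ of $G_\C$ defines a local system on this oriented manifold. Let $H^i(E)=\varinjlim_KH^i(X_K,E)$, and let $H^i_!(E)$ be the image in it of the cohomology with compact supports.

The automorphic forms which compute $H^i(E)$ transform under $A_G$ by the inverse of its character on $E$. They become $A_G$--invariant after multiplication by a fixed positive character of $G(\A)$. This twist affects neither the numbers $\alpha^\vee(t)$ nor the integrality and regularity of infinitesimal characters. We therefore use the terminology and results of the previous sections for these forms as well.

We shall use the standard inclusions (see \cite{Bo} and \cite[\S2]{GR})
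\[
H^i_\cusp(E)\subset H^i_!(E)\subset H^i_{(2)}(E).\tag{6.1}
\]
Here $H^i_{(2)}(E)$ is the image in $H^i(E)$ of
\[
\bigoplus_\pi H^i(\mathfrak g,K_\infty;\pi_\infty\otimes E)\otimes\pi_f,\tag{6.2}
\]
where $\pi$ runs over a decomposition of the cuspidal and the residual spectrum into irreducible summands. The cuspidal terms inject, and their image is $H^i_\cusp(E)$. In particular, the three spaces in (6.1) are semisimple $G(\A_f)$--modules. We denote isotypic components by square brackets.

For $\tau\in\Aut(\C)$ put ${}^\tau\!E=E\otimes_{\C,\tau}\C$, and define ${}^\tau\pi_f$ in the same way. Applying $\tau$ to the coefficients gives a $\tau$--linear, $G(\A_f)$--equivariant bijection
\[
\tau_*\colon H^i(E)\longrightarrow H^i({}^\tau\!E),\tag{6.3}
\]
which carries $H^i_!(E)$ onto $H^i_!({}^\tau\!E)$.

\stmt{Theorem 6.4}{Let $G$ be any connected reductive group over $\Q$, and let $\pi_f$ be weakly generic. Then, for all $E$, $i$ and $\tau$, the representation ${}^\tau\pi_f$ is weakly generic and
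\[
H^i_\cusp(E)[\pi_f]=H^i_!(E)[\pi_f],\qquad
\tau_*\big(H^i_\cusp(E)[\pi_f]\big)=H^i_\cusp({}^\tau\!E)[{}^\tau\pi_f].
\]}

\pf{Proof} The representations $\pi_f$ and ${}^\tau\pi_f$ are unramified at the same primes. At such a prime where $G$ is split, $\pi_p$ is a subquotient of the unnormalized induction of $\chi\delta_B^{1/2}$. Here $\chi$ is the character defined by the parameter $t$, and $\delta_B$ is the modulus of a Borel subgroup. Then ${}^\tau\pi_p$ is a subquotient of the unnormalized induction of $\tau\circ(\chi\delta_B^{1/2})$. Since $\delta_B^{1/2}(\alpha^\vee(p))$ is an integral power of $p$, its parameter $t'$ satisfies $\alpha^\vee(t')=\tau(\alpha^\vee(t))$. Thus ${}^\tau\pi_f$ is weakly generic.

By Wigner's lemma, a representation contributing to (6.2) has the infinitesimal character of $E^\vee$, which is integral. By Corollary 5.2, no residual term of (6.2) has finite part $\pi_f$. So the three spaces in (6.1) have the same $\pi_f$--isotypic component. The same is true for ${}^\tau\pi_f$ and ${}^\tau\!E$. The last assertion now follows from (6.3).\qed

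Let $H^i_{\mathrm{gen}}(E)$ be the sum of the weakly generic isotypic components of $H^i_\cusp(E)$.

\stmt{Corollary 6.5}{(a) Let $\pi$ be a weakly generic cuspidal representation which has cohomology in degree $i$ with coefficients in $E$. For every $\tau\in\Aut(\C)$ there is a cuspidal representation with finite part ${}^\tau\pi_f$ which has cohomology in degree $i$ with coefficients in ${}^\tau\!E$.

(b) If $E$ has a model over a number field $F\subset\C$, then $H^i_{\mathrm{gen}}(E)$ is defined over $F$ as a subspace of $H^i(E)$.}

\pf{Proof} Part (a) is contained in Theorem 6.4. In (b), that theorem shows that the subspace is stable under $\Aut(\C/F)$, and so it descends to $F$.\qed

The existence of a Whittaker model at a finite place is preserved by $\tau$. So (b) also holds for the smaller sum over those $\pi_f$ which are generic at almost all places.

We next separate these classes from the Eisenstein cohomology. Let $K=K_S\prod_{p\notin S}K_p$ be neat, with $K_p$ hyperspecial for $p\notin S$. Let $\mathbb T$ be the complex spherical Hecke algebra away from $S$, and let $\partial X_K$ be the Borel--Serre boundary.

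\stmt{Theorem 6.6}{Assume (5.7). Let $\pi$ be an $S$--generic discrete representation with $\pi_f^K\neq0$ and with the infinitesimal character of $E^\vee$. Let $\mathfrak m\subset\mathbb T$ be its maximal ideal. Then, for all $i$,
\[
H^i_c(X_K,E)_{\mathfrak m}\xrightarrow{\ \sim\ }H^i(X_K,E)_{\mathfrak m}=H^i_\cusp(X_K,E)_{\mathfrak m},
\qquad H^i(\partial X_K,E)_{\mathfrak m}=0.
\]}

\pf{Proof} By \cite[Theorem 18]{Fr} and \cite[\S\S1--2]{FS}, the space $H^i(X_K,E)$ is a direct sum indexed by classes of cuspidal data $(M,\sigma,\lambda)$ having the infinitesimal character of $E^\vee$. Each summand is the cohomology of the span of the Laurent coefficients at $\lambda$ of the Eisenstein series attached to $\sigma$. The summands with $M=G$ make up the cuspidal cohomology.

The only generalized eigenvalue of $\mathbb T$ on a summand is that of $I(\sigma,\lambda)$. So if $\mathfrak m$ occurs in it, then $\pi_p$ is a subquotient of $I(\sigma,\lambda)_p$ for all $p\notin S$. The infinitesimal character of $E^\vee$ is regular and integral, and Corollary 5.8 gives $M=G$. This proves the stated equality. By (6.1), the map from $H^i_c$ is then surjective at $\mathfrak m$.

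The same argument applies to $\pi^\vee$ and $E^\vee$. Poincar\'e duality turns the resulting surjectivity into injectivity at $\mathfrak m$. The long exact sequence of the boundary gives the last assertion.\qed

\medskip
(6.7) For Shimura varieties, the condition of Definition 2.3 also governs the vanishing theorems of Caraiani--Scholze \cite{CS} and Yang--Zhu \cite{YZ}. Those theorems restrict the degrees in which generic classes occur, by geometric methods. Our results apply to every $X_K$, but give no information about degrees.

(6.8) We conclude with the limits of the argument. Arthur's conjectures predict that a discrete representation with trivial Arthur $SL_2$ is tempered, hence weakly generic, and so covered by Theorem 6.4. We prove nothing about the remaining cusp forms, such as the Saito--Kurokawa lifts. We do not show that a conjugate of a globally generic representation is globally generic. Finally, when (5.7) fails, Theorem 5.1 leaves open whether a generic cusp form can have the Hecke eigenvalues of an Eisenstein series with $\lambda=0$. This last point affects only Theorem 6.6.

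\end{document}
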